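\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\ts}{\widetilde\sigma}
\newcommand{\wh}{\widehat}

\begin{document}

\title{\bf\Large Dimension-Free and Two-Weight Bounds for Fractional Integrals with Matrix Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
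\maketitle

\begin{abstract}
Let $\alpha\in(0,n)$ and $1<p\le q<\infty$. We study the fractional integral $I_\alpha$ from $L^p$ to $L^q$ with two arbitrary $d\times d$ matrix weights. For $p<q$, its norm is equivalent to the sum of two explicit tail constants, and also to the sum of two Sawyer testing constants, uniformly in $d$. As a consequence, the sharp one-weight bound of Yang, Yuan, and Zhang holds with a constant independent of $d$, with a smaller weight characteristic, and in a mixed $A_{p,q}$--$A_\infty$ form. For $p=q=2$, boundedness is equivalent to testing on polynomials of degree at most $\max\{n-\alpha,\frac n2\}$; in particular, Sawyer's theorem holds for all matrix weights on the line. For every $p=q\ne2$, testing on polynomials of all degrees is insufficient, already when $d=2$.
\end{abstract}

\noindent{\small 2020 \emph{Mathematics Subject Classification}. 47G40, 42B20, 46E40.\\
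\emph{Key words and phrases}. matrix weight, fractional integral, two-weight inequality, testing condition.}

\section{Introduction}

The weighted theory of the \emph{fractional integral}
\[
I_\alpha f(x):=\int_{\R^n}\frac{f(y)}{|x-y|^{n-\alpha}}\,dy
\]
has a one-weight part and a two-weight part. We begin with the former. Let
\begin{align}\label{eq:range}
\alpha\in(0,n),\quad p\in\left(1,\frac n\alpha\right),\quad\text{and}\quad\frac1q=\frac1p-\frac\alpha n.
\end{align}
The scalar weights $w$ for which $I_\alpha$ maps $L^p(w^p)$ into $L^q(w^q)$ form the class $A_{p,q}$ of Muckenhoupt and Wheeden \cite{mw74}. Lacey et al.\ \cite{lmpt10} found the best power of $[w]_{A_{p,q}}$ in this inequality, namely $(1-\frac\alpha n)\max\{1,\frac{p'}q\}$.

Now let $W$ be a locally integrable $d\times d$ matrix function that is positive definite almost everywhere. Write $\|f\|_{L^p(W^p)}:=\|Wf\|_{L^p}$ for $\C^d$-valued $f$. One says that $W\in\mathscr A_{p,q}$ if
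\[
[W]_{\mathscr A_{p,q}}:=\sup_Q\fint_Q\left[\fint_Q\|W(x)W^{-1}(y)\|^{p'}\,dy\right]^{\frac q{p'}}dx<\infty .
\]
Quantitative bounds for such weights were obtained by Isralowitz and Moen \cite{im19} and improved by Cruz-Uribe et al.\ \cite{clm26}. Recently, Yang et al.\ \cite[Theorem 1.1]{yyz26} reached the scalar exponent:
\begin{align}\label{eq:yyz}
\|I_\alpha f\|_{L^q(W^q)}\le C(n,\alpha,p,d)\,[W]_{\mathscr A_{p,q}}^{(1-\frac\alpha n)\max\{1,\frac{p'}q\}}\|f\|_{L^p(W^p)}.
\end{align}
Their proof uses reducing operators and a matrix reverse H\"older inequality, and both introduce a dependence on $d$. For the Hilbert transform, uniform bounds on the averaging operators give no estimate independent of $d$, as Gillespie et al.\ \cite{gptv04} showed. Our first result is that they do for $I_\alpha$.

Let $\alpha\in(0,n)$ and $1<p\le q<\infty$. We call $(U,V)$ an \emph{admissible pair} if $U$ and $V$ are measurable functions with values in the positive semidefinite $d\times d$ matrices, $\|U\|\in L^q_{\rm loc}$, and $\|V\|\in L^{p'}_{\rm loc}$. For such a pair, let
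\[
\cA=\cA(U,V):=\sup_Q\sup_{\|f\|_{L^p}\le1}\ell(Q)^{\alpha-n}\left\|\one_QU\int_QVf\right\|_{L^q}.
\]
With $M$ the Hardy--Littlewood maximal operator, let $[w]_{A_\infty}:=\sup_Qw(Q)^{-1}\int_QM(w\one_Q)$. For $W$ invertible almost everywhere, let $[W]_{r,\infty}:=\sup_{\xi\in\C^d\setminus\{0\}}[\,|W\xi|^r]_{A_\infty}$.

\begin{theorem}\label{thm:one}
Let $\alpha$, $p$, and $q$ satisfy \eqref{eq:range}, let $W\in\mathscr A_{p,q}$, and put $\langle W\rangle:=\cA(W,W^{-1})^q$. Then $\langle W\rangle\le[W]_{\mathscr A_{p,q}}$ and, for any $f\in L^p(W^p)$,
\begin{align*}
\|I_\alpha f\|_{L^q(W^q)}
&\lesssim\langle W\rangle^{\frac1q}\left([W]_{q,\infty}^{\frac1{p'}}+[W^{-1}]_{p',\infty}^{\frac1q}\right)\|f\|_{L^p(W^p)}\\
&\lesssim\langle W\rangle^{(1-\frac\alpha n)\max\{1,\frac{p'}q\}}\|f\|_{L^p(W^p)}.
\end{align*}
The implicit constants depend only on $n$, $\alpha$, and $p$, and not on $d$.
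\end{theorem}

Theorem \ref{thm:one} contains \eqref{eq:yyz}. For the scalar mixed bound, see Cruz-Uribe and Moen \cite{cm13}.

We turn to two weights. For an admissible pair, let $Tf:=UI_\alpha(Vf)$. This is defined almost everywhere for compactly supported $f\in L^p$. Let $\cN\in[0,\infty]$ be the least constant such that, for all these $f$,
\begin{align}\label{eq:N}
\|Tf\|_{L^q}\le\cN\|f\|_{L^p}.
\end{align}
When $d=1$, Sawyer \cite{s88} characterized \eqref{eq:N} by testing on cubes for all $1<p\le q<\infty$. For $p<q$, the testing conditions can be replaced by the tail conditions of Gabidzashvili and Kokilashvili; see \cite{sw92}. When $d\ge2$, Cruz-Uribe et al.\ \cite{cim18} gave sufficient bump conditions, and Bickel et al.\ \cite{bctw19} proved an $L^2$ testing theorem for well localized dyadic operators. We know of no earlier characterization of \eqref{eq:N} for $d\ge2$.

For $\kappa\in\mathbb N$, let $\cP_\kappa$ be the space of $\C^d$-valued polynomials on $\R^n$ of degree less than $\kappa$. The \emph{testing constant} $\cT_\kappa$ is the least constant in \eqref{eq:N} for the \emph{test functions}
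\[
f=\one_Q|VP|^{p'-2}VP,\qquad Q\text{ a cube},\quad P\in\cP_\kappa,
\]
understood to be zero where $VP=0$. For $d=\kappa=1$, this is Sawyer's constant. With $x_Q$ the center of $Q$, the \emph{tail constant} is
\[
\cB:=\sup_Q\sup_{\|f\|_{L^p}\le1}\left\|\varphi_QU\int_QVf\right\|_{L^q},\qquad
\varphi_Q(x):=\left[\ell(Q)+|x-x_Q|\right]^{\alpha-n}.
\]
A star on any of these constants means that $(U,V,p,q)$ is replaced by $(V,U,q',p')$.

\begin{theorem}\label{thm:off}
Let $\alpha\in(0,n)$ and $1<p<q<\infty$. For any admissible pair,
\[
\cN\sim\cB+\cB^*\sim\cT_1+\cT_1^*.
\]
If $U$ and $V$ are invertible almost everywhere, then also
\begin{align}\label{eq:mixed}
\cN\lesssim\cA\left([U]_{q,\infty}^{\frac1{p'}}+[V]_{p',\infty}^{\frac1q}\right).
\end{align}
All implicit constants depend only on $n$, $\alpha$, $p$, and $q$.
\end{theorem}

The proof exploits $p<q$ through a halving argument in the manner of Christ and Kiselev \cite{ck01}. The same gain drives the chain-packing principle of \cite{yyz26}, whose authors credit an idea of Lerner. We never move a norm inside an integral, and this keeps the constants independent of $d$.

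The diagonal case is of a different nature. With weights of rank one, $U(x)V(y)$ can carry a factor $b(x)-b(y)$, for instance $x_1-y_1$. Thus \eqref{eq:N} includes two-weight inequalities for fractional Riesz transforms. The two-weight problem for the Hilbert transform was solved in \cite{lssu14,l14}. In higher dimensions, the testing theorems known to us need side conditions, such as energy conditions \cite{ssu16} or a restriction on the supports \cite{lssw26}. Polynomial testing, together with an energy side condition, was proposed by Rahm et al.\ \cite{rsw}. The next theorem has no side condition.

\begin{theorem}\label{thm:diag}
Let $\alpha\in(0,n)$ and $p=q\in(1,\infty)$.
\begin{itemize}
\item[\rm(i)] If $p=2$ and $\kappa>\max\{n-\alpha,\frac n2\}$, then $\cN\sim\cT_\kappa+\cT_\kappa^*$ for any admissible pair, with constants depending only on $n$, $\alpha$, $\kappa$, and $d$. In particular, one can always take $\kappa=n$.
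\item[\rm(ii)] If $p\ne2$, then there is an admissible pair with $d=2$ such that $\cT_\kappa+\cT_\kappa^*<\infty$ for every $\kappa\in\mathbb N$, but $\cN=\infty$.
\end{itemize}
\end{theorem}

Hence, in Sawyer's range $1<p\le q<\infty$, \emph{polynomial testing characterizes \eqref{eq:N} for all admissible pairs if and only if $p<q$ or $p=q=2$}. We do not decide whether $\kappa=1$ suffices in (i) when $n\ge2$, and we offer no substitute for testing when $p=q\ne2$.

The main idea for (i) is to compare $f$, near a dyadic cube, with a least squares approximation fitted to that cube and all its ancestors at once. Up to bounded errors, the operator then splits into paraproducts of two kinds, and we prove a Carleson embedding for each kind. These embeddings build on the theorem and the method of Culiuc and Treil \cite{ct19}. We also use the weighted Alpert projections of \cite{rsw} and the random grids of Nazarov et al.\ \cite{ntv03}, in the form given by Hyt\"onen \cite{h12}. Part (ii) is a counterpart of the failure of testing for the Hilbert transform when $p\ne2$ \cite{alsu}. The use of block weights to encode commutators goes back at least to \cite{gptv04}.

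Section \ref{sec:off} contains the proofs of Theorems \ref{thm:one} and \ref{thm:off}. Sections \ref{sec:two} and \ref{sec:ex} treat the two parts of Theorem \ref{thm:diag}.

We use the following notation. From now on $s:=n-\alpha$ and $\|\cdot\|_r:=\|\cdot\|_{L^r}$. The inner products of $\C^d$ and $L^2$ are $(\cdot,\cdot)$ and $\langle\cdot,\cdot\rangle$, and $A[z]:=(Az,z)$ for a Hermitian matrix $A$. Cubes are parallel to the axes unless we say otherwise. The edge length of $Q$ is $\ell(Q)$, and $\lambda Q$ is its concentric dilate. A dyadic cube $Q$ has parent $\wh Q$ and $k$-th ancestor $Q^{(k)}$. The symbol $\subset$ allows equality.

\section{Proofs of Theorems \ref{thm:one} and \ref{thm:off}}\label{sec:off}

In Subsection \ref{sec:tails} we bound the tail constants by the testing constants. In Subsection \ref{sec:halving} we bound the norm by the tail constants and deduce both theorems. No constant in this section depends on $d$.

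\subsection{Testing Conditions and Tail Conditions}\label{sec:tails}

Let $T^*g:=VI_\alpha(Ug)$. If $f\in L^p$ and $g\in L^{q'}$ have compact support and one of $Vf$, $Ug$ is bounded, then Fubini's theorem gives $\int(Tf,g)=\int(f,T^*g)$. The compactly supported $g$ with $Ug$ bounded suffice to compute $L^q$ norms by duality, and similarly for $f$. Hence $\cN=\cN^*$ and
\begin{align}\label{eq:nec}
\max\{\cT_\kappa,\cT_\kappa^*\}\le\cN.
\end{align}
Duality also gives $\cA=\cA^*$.

For a cube $Q$, let $\cK_Q:=\{\int_QVf:\|f\|_p\le1\}$. This is a compact convex subset of $\C^d$, and
\begin{align}\label{eq:support}
\max_{z\in\cK_Q}\operatorname{Re}(z,\xi)=\|\one_QV\xi\|_{p'}\qquad(\xi\in\C^d).
\end{align}
A nonzero maximum is attained when $f$ is the normalization of $\one_Q|V\xi|^{p'-2}V\xi$. Therefore $\cK_Q$ is the closed convex hull of $0$ and the vectors $\int_QVf$ coming from these normalized test functions.

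\begin{lemma}\label{lem:tails}
If $1<p\le q<\infty$, then $\cA\lesssim\cB\lesssim\cT_1$.
\end{lemma}

\begin{proof}
The first inequality holds because $\varphi_Q\sim\ell(Q)^{-s}$ on $Q$. For the second, let $\lambda\ge4\sqrt n$ and let $E$ be a bounded measurable set disjoint from $\lambda Q$. Put
\[
a(x):=\one_E(x)|x-x_Q|^{-s},\qquad b:=\max_{z\in\cK_Q}\|aUz\|_q<\infty.
\]
On $E\times2Q$, write $|x-y|^{-s}=a(x)[1+H(x,y)]$. Then $|\partial_y^\beta H|\lesssim\lambda^{-1}\ell(Q)^{-|\beta|}$ for $|\beta|\le n+1$. Multiply by a smooth cutoff in $y$ and expand in a Fourier series on $2Q$. On $E\times Q$ this gives
\[
H(x,y)=\sum_{m\in\mathbb Z^n}h_m(x)e^{i\pi m\cdot y/\ell(Q)},\qquad\sum_m\|h_m\|_\infty\le\frac C\lambda.
\]
Hence $\|aU\int_QVf\|_q\le\cT_1+C\lambda^{-1}b$ for each normalized test function $f$ above. By convexity, $b\le\cT_1+C\lambda^{-1}b$. Fix $\lambda\ge2C$ and let $E$ increase. We obtain
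\begin{align}\label{eq:far}
\|\one_{\R^n\setminus\lambda Q}\,\varphi_QUz\|_q\le2\cT_1\qquad(z\in\cK_Q).
\end{align}

Apart from the diagonal, $\lambda Q\times Q$ is the disjoint union of the sets $(\lambda\wh R\setminus\lambda R)\times R$ over the dyadic subcubes $R\subsetneq Q$. Within one generation, the cubes $\lambda\wh R$ have bounded overlap. Applying \eqref{eq:far} to each $R$ and using $p\le q$, we get
\[
\left\|\one_{\lambda Q}U\int_QVf\right\|_q\lesssim\cT_1\sum_{k\ge1}[2^{-k}\ell(Q)]^s\Bigg(\sum_{\ell(R)=2^{-k}\ell(Q)}\|\one_Rf\|_p^q\Bigg)^{\frac1q}\lesssim\cT_1\ell(Q)^s\|f\|_p.
\]
Together with \eqref{eq:far}, this gives $\cB\lesssim\cT_1$.
\end{proof}

\subsection{A Halving Argument}\label{sec:halving}

\begin{lemma}\label{lem:halving}
Let $1<p<q<\infty$. Let $\cF$ consist of finitely many consecutive generations of a dyadic grid, which may be translated, rotated, and dilated. Put $H_\cF(x,y):=\sum_{Q\in\cF}\ell(Q)^{-s}\one_Q(x)\one_Q(y)$. Then, for compactly supported $f\in L^p$ and $g\in L^{q'}$,
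\[
\left|\iint H_\cF(x,y)\left(V(y)f(y),U(x)g(x)\right)dy\,dx\right|\lesssim(\cB+\cB^*)\|f\|_p\|g\|_{q'}.
\]
\end{lemma}

\begin{proof}
By homogeneity, assume that $\cB+\cB^*\le1$ and $\|f\|_p=\|g\|_{q'}=1$. Let $\Lambda(E,F)$ be the above integral restricted to $x\in E$ and $y\in F$. Put $\nu(E):=\int_E(|f|^p+|g|^{q'})$ and $\Gamma:=\frac1p+\frac1{q'}>1$. Call the smallest cubes of $\cF$ \emph{leaves}.

Let $R\in\cF$, and let $R'\supset R$ be the concentric cube parallel to the axes with edge length $2\sqrt n\,\ell(R)$. For $x\notin R$ and $y\in R$, the value $H_\cF(x,y)=H_\cF(y,x)$ is independent of $y$ and is at most $C\varphi_{R'}(x)$. If $R$ is a leaf, then $H_\cF$ is constant on $R\times R$, of size $\ell(R)^{-s}$. Consequently,
\begin{align}\label{eq:cross}
|\Lambda(E,F)|\le C_1\|\one_Ff\|_p\|\one_Eg\|_{q'}\le C_1\nu(E\cup F)^\Gamma
\end{align}
if $E=F$ is a leaf, or if some cube of $\cF$ contains one of $E$, $F$ and misses the other.

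Let $C_2:=(2^n+1)^2C_1/(1-2^{1-\Gamma})$. We claim that $|\Lambda(E,E)|\le C_2\nu(E)^\Gamma$ whenever $E$ is a union of leaves inside one maximal cube of $\cF$. We use induction on the number of leaves, and may assume that $\nu(E)>0$.

Choose a minimal $R\in\cF$ with $\nu(E\cap R)>\frac12\nu(E)$. Split $E$ into $E\setminus R$ and its intersections with the children of $R$. If $R$ is a leaf, split $E$ into $E\setminus R$ and $R$ instead. Estimate \eqref{eq:cross} applies to each pair of distinct pieces, and to $(R,R)$ if $R$ is a leaf. Each remaining diagonal term comes from a piece $E_i$ with $\nu(E_i)\le\frac12\nu(E)$. Such a piece has fewer leaves than $E$, and $\sum_i\nu(E_i)^\Gamma\le2^{1-\Gamma}\nu(E)^\Gamma$. Thus
\[
|\Lambda(E,E)|\le\left[(2^n+1)^2C_1+2^{1-\Gamma}C_2\right]\nu(E)^\Gamma=C_2\nu(E)^\Gamma.
\]
This proves the claim. Summing over the maximal cubes gives the bound $2^\Gamma C_2$.
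\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:off}]
By Lemma \ref{lem:tails} and \eqref{eq:nec}, $\cB+\cB^*\lesssim\cT_1+\cT_1^*\le2\cN$. For the converse, let $N\in\mathbb N$, $t\in[1,2)$, $O\in O(n)$, and $z\in[0,2^N)^n$. Let $\cF$ consist of the cubes $tO(z+Q)$, where $Q$ is a standard dyadic cube with $2^{-N}\le\ell(Q)\le2^N$. Average $H_\cF$ over $z$ and $O$, and integrate against $dt/t$. The result is
\[
\int_{2^{-N}}^{2^{N+1}}\int_{O(n)}r^{-s}\psi\left(\frac{O^{-1}(x-y)}r\right)dO\,\frac{dr}r,\qquad\psi(x):=\prod_{i=1}^n(1-|x_i|)_+.
\]
As $N\to\infty$, this increases to $c|x-y|^{-s}$ with $c=c(n,\alpha)\in(0,\infty)$. Lemma \ref{lem:halving} and dominated convergence, for $g$ with $Ug$ bounded, now give $\cN\lesssim\cB+\cB^*$.

For \eqref{eq:mixed} we use the reverse H\"older inequality \cite[Theorem 2.3]{hpr12}: if $w\in A_\infty$ and $\delta:=(2^{n+1}[w]_{A_\infty}-1)^{-1}$, then $\fint_Rw^{1+\delta}\le2(\fint_Rw)^{1+\delta}$ for every cube $R$. With H\"older's inequality, it gives
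\[
w(Q)\le2\cdot2^{-kn/(2^{n+1}[w]_{A_\infty})}w(2^kQ)\qquad(k\ge0).
\]
Take $w:=|V\xi|^{p'}$ and $\varepsilon:=n/(2^{n+1}p'[V]_{p',\infty})$. By \eqref{eq:support}, $\cK_Q\subset2^{1-k\varepsilon}\cK_{2^kQ}$. Therefore, for $z\in\cK_Q$,
\[
\|\varphi_QUz\|_q^q\lesssim\sum_{k\ge0}\ell(2^kQ)^{-sq}\|\one_{2^kQ}Uz\|_q^q\lesssim\cA^q\sum_{k\ge0}2^{-k\varepsilon q}\lesssim\cA^q[V]_{p',\infty}.
\]
So $\cB\lesssim\cA[V]_{p',\infty}^{1/q}$. By symmetry, $\cB^*\lesssim\cA[U]_{q,\infty}^{1/p'}$, and \eqref{eq:mixed} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
The pair $(W,W^{-1})$ is admissible. Indeed, $\|W(x)W^{-1}(y)\|$ is at least $\|W(x)\|/\|W(y)\|$ and at least $\|W^{-1}(y)\|/\|W^{-1}(x)\|$. Since $\ell(Q)^s=|Q|^{\frac1q+\frac1{p'}}$, H\"older's inequality gives $\cA^q\le[W]_{\mathscr A_{p,q}}$.

Let $\xi\ne0$ and $w:=|W\xi|$. Using $f=\one_Qw^{-p'}W\xi$ in the definition of $\cA$, we find that
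\[
\fint_Qw^q\left(\fint_Qw^{-p'}\right)^{\frac q{p'}}\le\cA^q.
\]
That is, $1\le[w^q]_{A_{1+q/p'}}\le\cA^q$. Since $[v]_{A_\infty}\le C_n[v]_{A_r}$ (see \cite{hp13}), we get $[W]_{q,\infty}\lesssim\cA^q$. Symmetrically, $[W^{-1}]_{p',\infty}\lesssim\cA^{p'}$. The right-hand side of \eqref{eq:mixed} is thus at most a constant times
\[
\cA^{1+\frac q{p'}}+\cA^{1+\frac{p'}q}=\langle W\rangle^{1-\frac\alpha n}+\langle W\rangle^{(1-\frac\alpha n)\frac{p'}q}.
\]
This proves both estimates for compactly supported $f$.

Finally, the set $\{\int_QWg:\|g\|_{q'}\le1\}$ spans $\C^d$, so $\cB^*<\infty$ implies $\varphi_Q\|W^{-1}\|\in L^{p'}$. Hence $\int\varphi_Q|f|<\infty$ for every $f\in L^p(W^p)$, and $I_\alpha f$ converges absolutely almost everywhere. Truncation of $f$ and Fatou's lemma give the general case.
\end{proof}

\section{Proof of Theorem \ref{thm:diag}(i)}\label{sec:two}

In this section $p=q=2$ and $\kappa>\max\{s,\frac n2\}$, and constants may depend on $n$, $s$, $\kappa$, and $d$. Subsection \ref{sec:trunc} reduces the problem to truncated kernels. Subsection \ref{sec:ls} develops the least squares approximations, and Subsection \ref{sec:para} applies them. We fix $\theta$, $\kappa_0$, and $\eta>0$ such that
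\begin{align}\label{eq:param}
\max\left\{s,\frac n2\right\}<\frac\theta2<\kappa_0<\kappa,\qquad(1+\eta)\kappa_0+\eta(s+1)\le\kappa.
\end{align}

\subsection{Reduction to Truncated Kernels}\label{sec:trunc}

\begin{theorem}\label{thm:trunc}
Let $N\in\mathbb N$. For $0\le l<N$, let $K_l\in C_{\rm c}^\infty(B(0,2^{-l}))$ satisfy $|\partial^\beta K_l|\le2^{l(s+|\beta|)}$ for $|\beta|\le\kappa+1$, and let $K_l:=0$ for $l\ge N$. Let $T_l$ have kernel $K_l(x-y)U(x)V(y)$, and put $L_j:=\sum_{l\ge j}T_l$. Assume that, for every cube $Q$,
\begin{align}\label{eq:H1}
\int_Q\int_Q\|U(x)V(y)\|_{\rm HS}^2\,dy\,dx\le\ell(Q)^{2s}.
\end{align}
Assume also that, whenever $j\ge0$, $\ell(Q)=2^{-j-1}$, and $P\in\cP_\kappa$,
\begin{align}\label{eq:H2}
\|L_j(\one_QVP)\|_2\le\|\one_QVP\|_2,\qquad\|L_j^*(\one_QUP)\|_2\le\|\one_QUP\|_2.
\end{align}
Then $\|L_0\|_{L^2\to L^2}\lesssim1$, uniformly in $N$.
\end{theorem}

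Here $\|\cdot\|_{\rm HS}$ is the Hilbert--Schmidt norm. By \eqref{eq:H1}, each $T_l$ is bounded, so $L_0$ is bounded a priori.

\begin{remark}
No sign condition is imposed on $K_l$. Theorem \ref{thm:trunc} therefore also applies to smooth truncations of the fractional Riesz kernels $z_i/|z|^{s+1}$, without an energy hypothesis.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:diag}(i), assuming Theorem \ref{thm:trunc}]
By \eqref{eq:nec} and homogeneity, we must show that $\cT_\kappa+\cT_\kappa^*\le1$ implies $\cN\lesssim1$. Lemma \ref{lem:tails} gives $\cA\lesssim1$. The operator $f\mapsto\one_QU\int_QVf$ has rank at most $d$, so \eqref{eq:H1} holds up to a constant.

Fix an even $\chi\in C_{\rm c}^\infty(B(0,1))$ with $0\le\chi\le1$ and $\chi=1$ on $B(0,\frac12)$. Let $T^j$ have kernel $\chi(2^j(x-y))|x-y|^{-s}U(x)V(y)$. If $\ell(Q)=2^{-j-1}$, then $T^j(\one_QVP)$ is supported in $5Q$. The kernel of $T-T^j$ is $U(x)V(y)$ times a function bounded by $C2^{js}$. Thus testing and \eqref{eq:H1} for $5Q$ give
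\[
\|T^j(\one_QVP)\|_2\lesssim\|\one_QVP\|_2.
\]
By subdivision and bounded overlap, the same holds when $\ell(Q)$ is any larger power of $2$.

Take $K_l(z):=[\chi(2^lz)-\chi(2^{l+1}z)]|z|^{-s}$. Then $L_j=T^j-T^N$ for $j\le N$. So the first half of \eqref{eq:H2} holds up to a constant, and the second half is symmetric. After dividing $K_l$ and $U$ by constants, Theorem \ref{thm:trunc} gives $\|T^0-T^N\|\lesssim1$. Letting $N\to\infty$ and using Fatou's lemma, we get $\|\one_BT(\one_Bf)\|_2\lesssim\|f\|_2$ for $B:=B(0,\frac14)$. The substitution $(U,V)\mapsto(\lambda^\alpha U(\lambda\cdot),V(\lambda\cdot))$ preserves the testing constants. Hence the same bound holds for every ball $\lambda B$, and $\cN\lesssim1$.
\end{proof}

\subsection{Least Squares Approximations and Carleson Embeddings}\label{sec:ls}

In this subsection all cubes are dyadic subcubes of a fixed cube $Q_0$. Part (iii) of the next lemma is the matrix Carleson embedding theorem of Culiuc and Treil \cite{ct19}. Part (ii) extends it. The extrapolation in $\varepsilon$ below comes from \cite{ct19}, where the use of such a parameter is credited to Nazarov. The telescoping step is a form of the ``be the leader'' inequality of online learning \cite{kv05}.

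\begin{lemma}\label{lem:tree}
Consider only the cubes down to a fixed generation. To each $Q$ attach positive semidefinite $D\times D$ matrices $\tau_Q$ and $\mu_Q$, a vector $z_Q\in\C^D$, and a number $c_Q>0$. Put
\[
\sigma_Q:=\sum_{R\subset Q}\tau_R,\quad\zeta_Q:=\sum_{R\subset Q}\tau_Rz_R,\quad M_Q:=\sum_{R\subset Q}\mu_R,\quad\|z\|_\tau^2:=\sum_Q\tau_Q[z_Q].
\]
Assume that $\sigma_{Q_0}$ is invertible, and put
\begin{align}\label{eq:Sm}
S_Q:=\sum_{R\supset Q}c_R\sigma_R,\qquad m_Q:=S_Q^{-1}\sum_{R\supset Q}c_R\zeta_R.
\end{align}
\begin{itemize}
\item[\rm(i)] One has $\sum_{Q\ne Q_0}c_Q^{-1}S_Q[m_Q-m_{\wh Q}]\le\|z\|_\tau^2$.
\item[\rm(ii)] If $\sum_{R\supset Q}c_RM_R\le S_Q$ for all $Q$, then $\sum_Q\mu_Q[m_Q]\le C_D\|z\|_\tau^2$.
\item[\rm(iii)] If $M_Q\le\sigma_Q$ and $\sigma_Qe_Q=\zeta_Q$ for all $Q$, then $\sum_Q\mu_Q[e_Q]\le C_D\|z\|_\tau^2$.
\end{itemize}
\end{lemma}

\begin{proof}
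For $\varepsilon\in[0,1]$ and $v\in\C^D$, let
\[
\phi_Q(v):=\tau_Q[z_Q-v]+\varepsilon\mu_Q[v],\qquad\Phi_Q:=\sum_{R\subset Q}\phi_R,\qquad\Psi_Q:=\sum_{R\supset Q}c_R\Phi_R.
\]
Put $B_Q:=S_Q^{-1}\sum_{R\supset Q}c_RM_R$. The quadratic part of $\Psi_Q$ is $S_Q(I+\varepsilon B_Q)\ge S_Q$, and $\Psi_Q$ is minimized at $m_Q^\varepsilon:=(I+\varepsilon B_Q)^{-1}m_Q$. Since $c_Q\Phi_Q=\Psi_Q-\Psi_{\wh Q}$,
\begin{align*}
c_Q\left\{\Phi_Q(m^\varepsilon_{\wh Q})-\Phi_Q(m^\varepsilon_Q)\right\}
&=\left\{\Psi_Q(m^\varepsilon_{\wh Q})-\Psi_Q(m^\varepsilon_Q)\right\}+\left\{\Psi_{\wh Q}(m^\varepsilon_Q)-\Psi_{\wh Q}(m^\varepsilon_{\wh Q})\right\}\\
&\ge S_Q[m_Q^\varepsilon-m^\varepsilon_{\wh Q}].
\end{align*}
Divide by $c_Q$ and sum over $Q\ne Q_0$. The sum telescopes, because $\sum_{\wh Q=R}\Phi_Q=\Phi_R-\phi_R$. We obtain
\begin{align}\label{eq:leader}
\sum_Q\phi_Q(m_Q^\varepsilon)+\sum_{Q\ne Q_0}c_Q^{-1}S_Q[m_Q^\varepsilon-m_{\wh Q}^\varepsilon]\le\Phi_{Q_0}(m^\varepsilon_{Q_0})\le\Phi_{Q_0}(0)=\|z\|_\tau^2.
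\end{align}
The case $\varepsilon=0$ gives (i).

Under the hypothesis of (ii), the eigenvalues of $B_Q$ lie in $[0,1]$. By Cramer's rule, $\det(I+\varepsilon B_Q)m_Q^\varepsilon$ is a polynomial in $\varepsilon$ of degree less than $D$. Its $D$-th difference with step $1/D$ vanishes, whence
\[
\mu_Q[m_Q]^{\frac12}\le2^D\sum_{i=1}^D\binom Di\mu_Q\big[m_Q^{i/D}\big]^{\frac12}.
\]
By \eqref{eq:leader}, $\sum_Q\mu_Q[m_Q^\varepsilon]\le\varepsilon^{-1}\|z\|_\tau^2$. This proves (ii).

In (iii), the hypothesis of (ii) holds for every choice of the $c_Q$. Take $\varepsilon=0$ and $c_Q=\ell(Q)^{-t}$. The vector $e_Q$ minimizes $\Phi_Q$, while $\Psi_Q(m_Q)\le\Psi_Q(e_Q)$. Hence
\[
\mu_Q[m_Q-e_Q]\le\sigma_Q[m_Q-e_Q]=\Phi_Q(m_Q)-\Phi_Q(e_Q)\le\sum_{R\supsetneq Q}\frac{c_R}{c_Q}\Phi_R(e_Q).
\]
The right-hand side tends to $0$ as $t\to\infty$, so (iii) follows from (ii).
\end{proof}

We now specialize. Identify $\cP_\kappa/\{P:VP=0\text{ a.e.\ on }Q_0\}$ with $\C^D$; the case $D=0$ is trivial. Regard $VP$ as a function on $Q_0$, extended by zero. For $f\in L^2(Q_0)$, define $\sigma_Q$, $\zeta_Q$, and $c_Q$ by
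\[
(\sigma_QP,P')=\int_Q(VP,VP'),\qquad(\zeta_Q,P)=\int_Q(f,VP),\qquad c_Q:=\ell(Q)^{-\theta}.
\]
Define $S_Q$ and $m_Q$ by \eqref{eq:Sm}, and put
\[
\ts_Q:=c_Q^{-1}S_Q=\sum_{R\supset Q}\left[\frac{\ell(Q)}{\ell(R)}\right]^\theta\sigma_R.
\]
Let $E_l$ be the orthogonal projection of $L^2$ onto the functions that have the form $VP$ on each dyadic cube of edge length $2^{-l}$. On such a cube $Q$ we have $E_lf=Ve_Q$, where $e_Q$ is any solution of $\sigma_Qe_Q=\zeta_Q$.

Lemma \ref{lem:tree} applies down to any generation. One takes $\tau_Q:=\sigma_Q$ and $z_Q:=e_Q$ in the last generation, and $\tau_Q:=0$ elsewhere, so that $\|z\|_\tau\le\|f\|_2$. Put $\delta_{Q_0}:=0$ and
\[
\delta_R^2:=\sigma_R[e_R-e_{\wh R}]+\ts_R[m_R-m_{\wh R}],\qquad\gamma_{Q,k}^2:=\sum_{R^{(k)}=Q}\delta_R^2,\qquad\beta_Q:=\sum_{k\ge0}2^{-k}\gamma_{Q,k}.
\]
The projections $E_{l+1}-E_l$ are mutually orthogonal. With Lemma \ref{lem:tree}(i), this gives, for every $k\ge0$,
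\begin{align}\label{eq:gamma}
\sum_Q\gamma_{Q,k}^2\le2\|f\|_2^2,\qquad\text{and hence}\qquad\sum_Q\beta_Q^2\lesssim\|f\|_2^2.
\end{align}
From $S_Q=S_{\wh Q}+c_Q\sigma_Q$ and $S_Qm_Q=S_{\wh Q}m_{\wh Q}+c_Q\sigma_Qe_Q$ we also get two identities:
\begin{align}\label{eq:ident}
c_Q\sigma_Q(e_Q-m_Q)=S_{\wh Q}(m_Q-m_{\wh Q}),\qquad S_Q(e_Q-m_Q)=S_{\wh Q}(e_Q-m_{\wh Q}).
\end{align}
The first identity shows that $Vm_Q$ approximates $f$ well against smooth functions.

\begin{lemma}\label{lem:smooth}
Let $2^{-l}\le\ell(Q)$, and let $\phi$ be a scalar function with $|\phi|+\ell(Q)|\nabla\phi|\le1$ on $Q$. Then, for any $P$,
\[
\left|\int_Q\phi\,(E_lf-Vm_Q,VP)\right|\lesssim\beta_Q\,\ts_Q[P]^{\frac12}.
\]
\end{lemma}

\begin{proof}
Fix $k\ge0$. Since $\theta>n$,
\begin{align}\label{eq:tssum}
\sum_{R^{(k)}=Q}\ts_R=\sum_{i=0}^{k-1}2^{i(n-\theta)}\sigma_Q+2^{k(n-\theta)}\ts_Q\lesssim\ts_Q.
\end{align}
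For $R^{(k)}=Q$, write
\[
\int_R(E_lf-Vm_Q,VP)=\int_R(E_lf-Ve_R,VP)+(\sigma_R(e_R-m_R),P)+(\sigma_R(m_R-m_Q),P).
\]
The first term vanishes if $\ell(R)\ge2^{-l}$. Otherwise it equals $(\sigma_R(e_{R'}-e_R),P)$, where $R\subset R'\subset Q$ and $\ell(R')=2^{-l}$. Telescope the first and third terms along the ancestors of $R$. By the Cauchy--Schwarz inequality and the additivity of $\sigma$, their absolute values sum over $R$ to at most $2\sigma_Q[P]^{1/2}\sum_{i=1}^k\gamma_{Q,i}$. The second term vanishes for $R=Q_0$, and otherwise \eqref{eq:ident} bounds it by $\delta_R\ts_R[P]^{1/2}$. Using \eqref{eq:tssum}, we conclude that
\[
\sum_{R^{(k)}=Q}\left|\int_R(E_lf-Vm_Q,VP)\right|\lesssim\ts_Q[P]^{\frac12}\sum_{i=0}^k\gamma_{Q,i}.
\]
Now expand $\phi=\sum_{k\ge0}\phi_k$ on $Q$ into its mean and its unweighted martingale differences. Each $\phi_k$ is constant on the cubes with $R^{(k)}=Q$, and $|\phi_k|\lesssim2^{-k}$. Summation in $k$ gives the lemma.
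\end{proof}

The second identity in \eqref{eq:ident} shows that $S_Q(e_Q-m_Q)$ is a martingale for another matrix measure. This yields our second embedding.

\begin{lemma}\label{lem:second}
Let $0\le\nu_Q\le\sigma_Q$, with only finitely many $\nu_Q$ nonzero. Suppose that
\begin{align}\label{eq:secondtest}
\sum_{Q\subset R}\nu_Q[e_Q-m_Q]\le\|f\|_2^2\qquad\text{whenever }f=\one_RVP.
\end{align}
Then $\sum_Q\nu_Q[e_Q-m_Q]\lesssim\|f\|_2^2$ for every $f\in L^2(Q_0)$.
\end{lemma}

\begin{proof}
Since $\nu_Q\le\sigma_Q$, the sums do not depend on the choice of $e_Q$. Stop the tree at a generation beyond which all $\nu_Q$ vanish. Put
\[
z_Q:=S_Q(e_Q-m_Q),\quad\mu_Q:=S_Q^{-1}\nu_QS_Q^{-1},\quad\rho_Q:=S_Q^{-1}\sigma_QS_Q^{-1},\quad\rho_Q^+:=S_{\wh Q}^{-1}\sigma_QS_{\wh Q}^{-1},
\]
with $\rho^+_{Q_0}:=\rho_{Q_0}$. We have to bound $\sum_Q\mu_Q[z_Q]$. Note that $z_{Q_0}=0$ and, by \eqref{eq:ident},
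\begin{align}\label{eq:dz}
z_Q-z_{\wh Q}=S_{\wh Q}(e_Q-e_{\wh Q}).
\end{align}
Hence, for $R$ not in the last generation,
\begin{align}\label{eq:mart}
\sum_{\wh Q=R}\rho_Q^+=\rho_R,\qquad\sum_{\wh Q=R}\rho_Q^+(z_Q-z_R)=S_R^{-1}\sum_{\wh Q=R}\sigma_Q(e_Q-e_R)=0.
\end{align}
For positive definite $S$ and $\sigma$, and $c>0$,
\[
(S+c\sigma)\sigma^{-1}(S+c\sigma)=S\sigma^{-1}S+2cS+c^2\sigma\ge S\sigma^{-1}S.
\]
Taking inverses, and passing to a limit if $\sigma_Q$ is singular, we get $\rho_Q\le\rho_Q^+$.

Let $\tau_Q:=\rho_Q^+$ in the last generation and $\tau_Q:=\rho_Q^+-\rho_Q\ge0$ elsewhere. By \eqref{eq:mart} and induction from the last generation upward,
\[
\sum_{R\subset Q}\tau_R=\rho_Q^+,\qquad\sum_{R\subset Q}\tau_Rz_R=\rho_Q^+z_Q.
\]
Moreover, \eqref{eq:mart} and \eqref{eq:dz} give
\[
\|z\|_\tau^2=\sum_{Q\ne Q_0}\rho_Q^+[z_Q-z_{\wh Q}]=\sum_{Q\ne Q_0}\sigma_Q[e_Q-e_{\wh Q}]\le\|f\|_2^2.
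\]
By Lemma \ref{lem:tree}(iii) for these $\tau_Q$, it remains to show that $M_R:=\sum_{Q\subset R}\mu_Q\lesssim\rho_R$.

Let $f=\one_RVP$, and choose $e_Q=P$ for $Q\subset R$. By \eqref{eq:dz}, for these $Q$,
\[
z_Q=z_R=S_RP-b_R\sigma_RP,\qquad b_R:=\sum_{R'\supset R}c_{R'}\le2c_R.
\]
Thus \eqref{eq:secondtest} says that $M_R[S_RP-b_R\sigma_RP]\le\sigma_R[P]$. Next, $\mu_Q\le\rho_Q\le c_Q^{-1}S_Q^{-1}\le c_Q^{-1}S_R^{-1}$ for $Q\subset R$. Since $\theta>n$, it follows that $M_R\lesssim c_R^{-1}S_R^{-1}$. Also $S_R^{-1}[\sigma_RP]\le c_R^{-1}\sigma_R[P]$, because $c_R\sigma_R\le S_R$. Hence $M_R[b_R\sigma_RP]\lesssim\sigma_R[P]$. The triangle inequality now gives $M_R[S_RP]\lesssim\sigma_R[P]$ for all $P$, which is $M_R\lesssim\rho_R$.
\end{proof}

\subsection{Paraproducts and Proof of Theorem \ref{thm:trunc}}\label{sec:para}

Let $\{\omega_i\}_{i\in\mathbb Z}$ be independent and uniformly distributed in $\{0,1\}^n$. Consider the dyadic grid with generations
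\[
\cD_j:=\Big\{2^{-j}(m+[0,1)^n)+\sum_{i>j}2^{-i}\omega_i:\ m\in\mathbb Z^n\Big\}.
\]
Choose $r\in\mathbb N$ with $2n\sum_{i\ge0}2^{-r-\eta i}\le\frac12$, and put $k(i):=r+\lceil(1+\eta)i\rceil$. Call a dyadic cube $J$ \emph{good} if, for every $i\ge0$, its open $2^i\ell(J)$-neighborhood lies in $J^{(k(i))}$.

For fixed $j$ and $m$, the position of $J\in\cD_j$ inside $J^{(k)}$ is uniformly distributed and depends only on $\{\omega_i\}_{i\le j}$. The condition with index $i$ thus fails with probability at most $2n\,2^{i-k(i)}$. So every cube is good with the same probability $\pi_0\ge\frac12$, and this event is independent of the generations $\cD_l$ with $l\ge j$.

Write $J^*:=J^{(r)}$. If $J\in\cD_j$ is good and $1\le i\le j$, then
\begin{align}\label{eq:local}
\one_JL_jh=\one_JL_j(\one_{J^*}h),\qquad\one_JT_{j-i}h=\one_JT_{j-i}(\one_{J^{(k(i))}}h).
\end{align}
Define $E_j$ as before, now on $L^2(\R^n)$, and define $F_j$ in the same way with $U$ in place of $V$. The projections $\Delta_J:=\one_J(F_{j+1}-F_j)$, $J\in\cD_j$, are mutually orthogonal, and $\Delta_J(\one_JUP)=0$ for $P\in\cP_\kappa$.

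By \eqref{eq:H2} and bounded overlap of the supports,
\begin{align}\label{eq:LE}
\|L_jE_{j+1}\|\lesssim1\qquad(j\ge0).
\end{align}
Moreover, for every dyadic cube $R\in\cD_l$,
\begin{align}\label{eq:localtest}
\|\one_RL_0(\one_RVP)\|_2\lesssim\|\one_RVP\|_2.
\end{align}
For $l\le0$ this follows from \eqref{eq:LE} with $j=0$. For $l>0$, apply \eqref{eq:LE} to $L_l$, and apply \eqref{eq:H1} to $L_0-L_l$, whose scalar kernel is bounded by $C2^{ls}$.

\begin{lemma}\label{lem:main}
For every grid, $\iota\in\{0,1\}$, and $f\in L^2$,
\[
\sum_{j\ge0}\ \sum_{J\in\cD_j\ \mathrm{good}}\|\Delta_JL_0E_{j+\iota}f\|_2^2\lesssim\|f\|_2^2.
\]
\end{lemma}

\begin{proof}
It suffices to treat $j\le N'$, uniformly in $N'$. Fix $Q_0\in\cD_{-k(N')}$. Below, $J$ runs over the good cubes $J\subset Q_0$ with $J\in\cD_j$ and $0\le j\le N'$. All ancestors in \eqref{eq:local} then lie in $Q_0$. So we may assume that $f\in L^2(Q_0)$ and sum over $Q_0$ at the end.

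With the notation of Subsection \ref{sec:ls}, and since $L_0=L_j+\sum_{i=1}^jT_{j-i}$,
\begin{align}\label{eq:four}
\Delta_JL_0E_{j+\iota}f&=\Delta_JL_j(E_{j+\iota}f-Ve_{J^*})+\sum_{i=1}^j\Delta_JT_{j-i}(E_{j+\iota}f-Vm_{J^*})\\
&\quad+\Delta_JL_0(Vm_{J^*})+\Delta_JL_j\big(V(e_{J^*}-m_{J^*})\big)\nonumber\\
&=:\mathrm I_J+\mathrm{II}_J+\mathrm{III}_J+\mathrm{IV}_J.\nonumber
\end{align}

\emph{The term $\mathrm I$.} By \eqref{eq:local} and \eqref{eq:LE}, $\|\mathrm I_J\|_2\lesssim\|\one_{J^*}(E_{j+\iota}-E_{j-r})f\|_2$. Orthogonality gives $\sum_J\|\mathrm I_J\|_2^2\lesssim\|f\|_2^2$.

\emph{The term $\mathrm{II}$.} Fix $i\ge1$, and let $j\ge i$, $k:=k(i)$, and $Q:=J^{(k)}$. Let $H(x,y)$ be $K_{j-i}(x-y)$ minus its Taylor polynomial in $x$ of degree $\kappa-1$ at $x_J$. Since $\Delta_J$ annihilates $\one_JUP$,
\[
\Delta_JT_{j-i}h=\Delta_J\left[\one_J\int_QH(\cdot,y)U(\cdot)V(y)h(y)\,dy\right].
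\]
For $x\in J$, Taylor's formula and \eqref{eq:param} give
\[
|H|+\ell(Q)|\nabla_yH|\lesssim2^{-i\kappa+(k-i)(s+1)}\ell(Q)^{-s}\lesssim2^{-k\kappa_0}\ell(Q)^{-s}.
\]
Let $\xi_1(x),\dots,\xi_d(x)$ be the columns of $U(x)$, regarded as constant polynomials. The $t$-th coordinate of $U(x)V(y)h(y)$ is $(h(y),V(y)\xi_t(x))$. Put
\[
a_{J,Q}^2:=\ell(Q)^{-2s}\sum_{t=1}^d\int_J\ts_Q[\xi_t(x)]\,dx.
\]
By \eqref{eq:H1} and $\theta>2s$,
\begin{align}\label{eq:asum}
\sum_{J^{(k)}=Q}a_{J,Q}^2\le\ell(Q)^{-2s}\sum_{R\supset Q}\left[\frac{\ell(Q)}{\ell(R)}\right]^\theta\int_Q\int_R\|U(x)V(y)\|^2_{\rm HS}\,dy\,dx\lesssim1.
\end{align}
For each $x$ and $t$, apply either the Cauchy--Schwarz inequality or Lemma \ref{lem:smooth}. This gives, respectively,
\begin{align}
\|\Delta_JT_{j-i}h\|_2&\lesssim2^{-k\kappa_0}a_{J,Q}\|\one_Qh\|_2,\label{eq:E1}\\
\|\Delta_JT_{j-i}(E_{j+\iota}f-Vm_Q)\|_2&\lesssim2^{-k\kappa_0}a_{J,Q}\beta_Q.\label{eq:E2}
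\end{align}
For $J^*\subset R\subset Q$ we have $\sigma_Q\le2^{k\theta}\ts_R$. Telescoping therefore yields
\[
\|\one_QV(m_Q-m_{J^*})\|_2\le2^{k\theta/2}\sum_{l=1}^k\gamma_{Q,l}.
\]
Insert this in \eqref{eq:E1} and add \eqref{eq:E2}. By \eqref{eq:asum} and \eqref{eq:gamma},
\[
\Bigg(\sum_{J:\,j\ge i}\|\Delta_JT_{j-i}(E_{j+\iota}f-Vm_{J^*})\|_2^2\Bigg)^{\frac12}\lesssim k\,2^{-k(\kappa_0-\theta/2)}\|f\|_2.
\]
The right-hand side is summable in $i$, so $\sum_J\|\mathrm{II}_J\|_2^2\lesssim\|f\|_2^2$.

\emph{The term $\mathrm{III}$.} Define $\mu_Q[P]:=\sum_{J^*=Q}\|\Delta_JL_0(VP)\|_2^2$ and $M_R:=\sum_{Q\subset R}\mu_Q$. To estimate $M_R[P]$, split $VP=\one_RVP+h$. By \eqref{eq:localtest}, the first part contributes at most $C\sigma_R[P]$.

Let $J^*\subset R$. By \eqref{eq:local}, $\Delta_JL_jh=0$, and $\Delta_JT_{j-i}h=0$ unless $Q:=J^{(k(i))}$ strictly contains $R$. In that case $2^{k(i)}\ge\ell(Q)/\ell(R)$. For fixed $i$ and $Q$, \eqref{eq:E1} and \eqref{eq:asum} bound the $\ell^2$ norm over $J$ by $C2^{-k(i)\kappa_0}\sigma_Q[P]^{1/2}$. Summing in $i$ and $Q$, we get
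\[
(c_RM_R[P])^{\frac12}\lesssim\sum_{Q\supset R}\left[\frac{\ell(R)}{\ell(Q)}\right]^{\kappa_0-\frac\theta2}(c_Q\sigma_Q[P])^{\frac12}.
\]
Young's convolution inequality along the ancestors of any cube $Q'$ gives $\sum_{R\supset Q'}c_RM_R\lesssim S_{Q'}$. By Lemma \ref{lem:tree}(ii),
\[
\sum_J\|\mathrm{III}_J\|_2^2=\sum_Q\mu_Q[m_Q]\lesssim\|f\|_2^2.
\]

\emph{The term $\mathrm{IV}$.} Define $\nu_Q[P]:=\sum_{J^*=Q}\|\Delta_JL_j(VP)\|_2^2$. By \eqref{eq:local} and \eqref{eq:LE}, $\nu_Q\lesssim\sigma_Q$. Suppose that $f=\one_RVP$. If $J^*\subset R$, then $E_{j+\iota}f=f$, and \eqref{eq:localtest} gives
\[
\sum_{J^*\subset R}\|\Delta_JL_0E_{j+\iota}f\|_2^2\le\|\one_RL_0f\|_2^2\lesssim\|f\|_2^2.
\]
The first three terms of \eqref{eq:four} have been bounded for every $f$. Hence, for this particular $f$,
\[
\sum_{Q\subset R}\nu_Q[e_Q-m_Q]=\sum_{J^*\subset R}\|\mathrm{IV}_J\|_2^2\lesssim\|f\|_2^2.
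\]
Lemma \ref{lem:second}, applied to a fixed small multiple of $\nu_Q$, now gives $\sum_J\|\mathrm{IV}_J\|_2^2\lesssim\|f\|_2^2$ for every $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trunc}]
Let $f,g\in L^2$ have compact support, and put $\Delta'_J:=\one_J(E_{j+1}-E_j)$ for $J\in\cD_j$. Then
\begin{align*}
\langle L_0E_{N'}f,F_{N'}g\rangle&=\langle L_0E_0f,F_0g\rangle\\
&\quad+\sum_{j=0}^{N'-1}\sum_{J\in\cD_j}\left[\langle\Delta_JL_0E_{j+1}f,\Delta_Jg\rangle+\langle\Delta_J'f,\Delta'_JL_0^*F_jg\rangle\right].
\end{align*}
The first term is controlled by \eqref{eq:LE}. Each summand depends only on $\{\omega_i\}_{i>j}$, and so is independent of the goodness of $J$. The expectation of the double sum is therefore $\pi_0^{-1}$ times the expectation of the sum over good cubes. Lemma \ref{lem:main}, its analogue for $L_0^*$, and the Cauchy--Schwarz inequality give
\[
\left|\mathbb E\langle L_0E_{N'}f,F_{N'}g\rangle\right|\lesssim\|f\|_2\|g\|_2.
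\]
The increasing projections $E_{N'}$ converge strongly to a projection $E_\infty$. The function $V(f-E_\infty f)$ has integral zero over every dyadic cube, so it vanishes almost everywhere. The same holds for $U(g-F_\infty g)$. Since $L_0$ is bounded, dominated convergence shows that the expectation tends to $\langle L_0f,g\rangle$.
\end{proof}

\section{Proof of Theorem \ref{thm:diag}(ii)}\label{sec:ex}

Since $\cN=\cN^*$, we may assume that $p>2$. We first construct finite matrices that imitate the map sending a sequence in $\ell^p$ to the corresponding series of $L^p$-normalized Haar functions. We then realize them by weights of rank at most one. Constants may depend on $s$, $p$, and $\kappa$, but not on the integer $N$ below.

Fix an integer power $\lambda\le\frac19$ of $\frac13$ such that $\Lambda:=(4\lambda^s)^{-1}\ge4$. For a word $w=(w_0,\dots,w_{k-1})\in\{-1,1\}^k$ of length $|w|=k\le N$, put
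\[
t_w:=\sum_{i<k}w_i\lambda^i,\qquad b_w:=\sum_{i<k}w_i4^{-i}.
\]
Let $[w]$ be the set of words of length at most $N$ that begin with $w$, and let $w|j$ be the prefix of $w$ of length $j$. Let $X$ be the set of words of length $N$, and $Y$ the set of shorter words.

For $x\in X$ and $y\in Y$, let $k:=|y|$, and let $j\le k$ be the length of their longest common prefix. Then $|t_x-t_y|\sim\lambda^j$ and $|b_x-b_y|\lesssim4^{-j}$. Given $y$ and $j$, there are at most $2^{N-j}$ such $x$. Given $x$, $k$, and $j$, there are at most $2^{k-j}$ such $y$. Put
\[
\widetilde b_y:=\frac{\sum_{x\in X}b_x|t_x-t_y|^{-s}}{\sum_{x\in X}|t_x-t_y|^{-s}},\qquad\text{so that}\qquad|\widetilde b_y-b_y|\lesssim\frac{\sum_{j\le k}2^{-j}\Lambda^j}{2^{-k}\lambda^{-ks}}\lesssim4^{-k}.
\]
Define
\[
u_x:=2^{-\frac Np}(1,b_x)^{\mathsf T},\qquad v_y:=2^{\frac kp}\Lambda^{-k}(-\widetilde b_y,1)^{\mathsf T},\qquad G(x,y):=\frac{(u_x,v_y)}{|t_x-t_y|^s}.
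\]
Then
\begin{align}\label{eq:G}
|G(x,y)|\lesssim2^{\frac{k-N}p}4^{j-k},\qquad\sum_{x\in X}G(x,y)=0.
\end{align}
We regard $G$ as an operator from $\ell^p(Y)$ to $\ell^p(X)$, and write $\Theta_r(z):=|z|^{r-2}z$.

\begin{lemma}\label{lem:G}
One has $\|G\|\gtrsim N^{\frac12-\frac1p}$. On the other hand, let $I\subset\R$ be an interval and $\phi$ a polynomial in two variables of degree at most $\kappa$. Put
\[
f_y:=\one_I(t_y)\,\Theta_{p'}\left(2^{\frac{|y|}p}\Lambda^{-|y|}\phi(t_y,\widetilde b_y)\right),\qquad g_x:=\one_I(t_x)\,\Theta_p(\phi(t_x,b_x)).
\]
Then $\|Gf\|_p\lesssim\|f\|_p$ and $\|G^*g\|_{p'}\lesssim\|g\|_{p'}$.
\end{lemma}

\begin{proof}
For at least half of the $x\in X\cap[y]$ we have $|b_x-\widetilde b_y|\ge\frac234^{-k}$, and hence $|G(x,y)|\gtrsim2^{(k-N)/p}$. Let $h_y:=\pm2^{-|y|/p}$ with independent random signs. Then $\|h\|_p=N^{1/p}$ and $\mathbb E\|Gh\|_2^2\gtrsim N2^{N(1-2/p)}$. By H\"older's inequality, $\|Gh\|_p\gtrsim N^{1/2}$ for some choice of signs. This proves the lower bound.

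We next record two estimates that hold for arbitrary $f$ and $g$. Restrict $|G|$ to the columns with $|y|=k$. By \eqref{eq:G}, its row sums are at most $C2^{(k-N)/p}$ and its column sums are at most $C2^{(N-k)/p'}$. Schur's test gives
\begin{align}\label{eq:G1}
\|Gf\|_p\lesssim\sum_{k<N}\|f\one_{\{|y|=k\}}\|_p.
\end{align}
Let $\langle g\rangle_w$ be the mean of $g$ over $X\cap[w]$, and let $o(w):=\langle|g-\langle g\rangle_w|\rangle_w$. By \eqref{eq:G}, we may subtract $\langle g\rangle_y$ from $g$ when computing $G^*g(y)$. Since $\langle|g-\langle g\rangle_y|\rangle_{y|j}\lesssim\sum_{i=j}^ko(y|i)$, we obtain
\[
|G^*g(y)|\lesssim2^{\frac{N-k}{p'}}\sum_{i\le k}2^{i-k}o(y|i).
\]
Taking the $\ell^{p'}$ norm over $|y|=k$ and summing in $k$ gives
\begin{align}\label{eq:G2}
\|G^*g\|_{p'}\lesssim\sum_{i<N}o_i,\qquad o_i:=\Bigg(2^{N-i}\sum_{|w|=i}o(w)^{p'}\Bigg)^{\frac1{p'}}.
\end{align}
If $g$ is a coordinate vector, then $o_i\lesssim2^{(i-N)/p}$. So \eqref{eq:G1} and \eqref{eq:G2} give both desired bounds for vectors supported on boundedly many words.

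Order the words by $t_w$. Each $w\in Y$ then lies between the subtrees of its two children. The set $\{w:t_w\in I\}$, if nonempty, contains the longest common prefix of its elements. Remove this word and take the longest common prefix of each of the two remaining parts. This splits the set into at most three pieces. Each is a single word, or a set $Z$ of consecutive words with $[w']\subset Z\subset[w]$ for some word $w$ and some child $w'$ of $w$. It suffices to treat $f$ and $g$ restricted to such a set $Z$.

Let $l:=|w|$ and $\psi(t,b):=\phi(t_w+\lambda^lt,b_w+4^{-l}b)$. By homogeneity, assume that the largest coefficient of $\psi$ has modulus $1$. Then $\psi$ is uniformly bounded and Lipschitz on bounded sets. For an infinite sign sequence $\epsilon$, let $\pi(\epsilon):=(\sum_i\epsilon_i\lambda^i,\sum_i\epsilon_i4^{-i})$.

No nonzero polynomial vanishes at all the points $\pi(\epsilon)$ with $\epsilon_0$ prescribed. For $\epsilon_0=1$, say, these points include $\pi(1,1,\dots)-2(\lambda^i,4^{-i})$ for all $i\ge1$. The numbers $\lambda^a4^{-b}$ with integers $a,b\ge0$ are distinct, so the claim follows from the Vandermonde determinant. By compactness, $|\psi(\pi(\epsilon))|\gtrsim1$ for some $\epsilon$ whose first letter is the last letter of $w'$. By the Lipschitz bound, there is a constant $m_0$ with the following property. Either $N\le l+m_0$, and $Z$ has boundedly many words, or there is a word $w''\in[w']\cap Y$ of length $l+m_0$ such that
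\[
|\phi(t_{w''},\widetilde b_{w''})|\gtrsim1\qquad\text{and}\qquad|\phi(t_x,b_x)|\gtrsim1\quad\text{for all }x\in X\cap[w''].
\]
Only the second case remains. In it, for $k\ge l$,
\[
\|f\one_{\{|y|=k\}}\|_p^p\lesssim2^{-l}\left(\frac2\Lambda\right)^{kp'},\qquad\|f\|_p^p\ge|f_{w''}|^p\gtrsim2^{-l}\left(\frac2\Lambda\right)^{lp'}.
\]
So \eqref{eq:G1} gives $\|Gf\|_p\lesssim\|f\|_p$.

Likewise $|g|\lesssim1$ and $\|g\|_{p'}\gtrsim2^{(N-l)/p'}$. For $i<l$, only $w|i$ contributes to $o_i$, and $o(w|i)\lesssim2^{i-l}$. For $i\ge l$, only words in $[w]$ contribute. At most two of those of length $i$ have subtrees cut by an end of $Z$. The others have oscillation at most $C4^{l-i}$, because $\Theta_p$ is locally Lipschitz. Hence
\[
o_i\lesssim2^{\frac{N-l}{p'}}2^{-\frac{|i-l|}p}\qquad\text{for all }i,
\]
and \eqref{eq:G2} gives $\|G^*g\|_{p'}\lesssim\|g\|_{p'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diag}(ii)]
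Let $\mathbf e$ be the first coordinate vector of $\R^n$. Let $B$ be a ball centered at $0$, so small that the balls $B_w:=t_w\mathbf e+B$ are disjoint. Put
\[
U_N:=|B|^{-\frac1p}\sum_{x\in X}\frac{u_xu_x^{\mathsf T}}{|u_x|}\one_{B_x},\qquad V_N:=|B|^{-\frac1{p'}}\sum_{y\in Y}\frac{v_yv_y^{\mathsf T}}{|v_y|}\one_{B_y}.
\]
For $f\in L^p$ and $z\in B$, let $F_y(z):=(f(t_y\mathbf e+z),v_y)/|v_y|$. The operator $T$ of this pair is given by
\[
Tf(t_x\mathbf e+z)=\frac{u_x}{|u_x|}\sum_{y\in Y}\fint_B\frac{(u_x,v_y)F_y(z')}{|(t_x-t_y)\mathbf e+z-z'|^s}\,dz'.
\]
Choose $B$, depending on $N$, so small that deleting $z-z'$ changes this operator by at most $1$ in norm. After the deletion it becomes the map $F\mapsto\fint_BGF(z')\,dz'$ from $L^p(B;\ell^p(Y))$ to $L^p(B;\ell^p(X))$, whose norm is $\|G\|$. Hence $\cN\ge\|G\|-1$.

If $f=\one_Q|V_NP|^{p'-2}V_NP$ with $P\in\cP_\kappa$, then $\|f\|_p=\|F\|_{L^p(B;\ell^p(Y))}$ and
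\[
F_y(z)=|B|^{-\frac1p}\one_Q(t_y\mathbf e+z)\,\Theta_{p'}\big((P(t_y\mathbf e+z),v_y)\big).
\]
For each $z$, this is a vector of the form considered in Lemma \ref{lem:G}. That lemma and the inequalities of Minkowski and H\"older give $\cT_\kappa\le C_\kappa$, uniformly in $N$. In the same way, $\cT_\kappa^*\le C_\kappa$.

The pairs $(U_N,V_N)$ are bounded, compactly supported, and independent of $\kappa$. Translate them so far apart that the norms of the interactions between distinct pairs have sum at most $1$. Let $(U,V)$ be the sum of the translates. A test function for $(U,V)$ restricts to a test function for each translate, so $\cT_\kappa+\cT_\kappa^*\le2C_\kappa+2$ for every $\kappa$. By Lemma \ref{lem:G}, however, $\cN\ge cN^{\frac12-\frac1p}-1$ for every $N$. Thus $\cN=\infty$.
\end{proof}

\end{document}
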